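\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PC}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Torsion in LCS quotients of real arrangements, by hand]{Torsion in the lower central series quotients of two real arrangements: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artal, Guerville-Ball\'e and Viu-Sos showed by computer that two real arrangements of 13 lines with the same intersection lattice have different torsion in the fourth and fifth lower central series quotients of their groups. We prove this by hand, and the same argument determines all the quotients. For one arrangement they are torsion-free. For the other, the torsion is $\ZZ_2$ in every degree $k\geq4$.
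\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a line arrangement in $\PC^2$ and let $G_\A$ be the fundamental group of its complement. Rybnikov~\cite{Ryb} showed that $G_\A$ cannot be recovered from the \emph{combinatorics} of $\A$, that is, from its intersection lattice. His arrangements have no real equations. On the other hand, the ranks of the lower central series quotients $\gr_k(G_\A)$ are combinatorial~\cite{Koh,Fal}. This left two questions, raised in~\cite{FR00} and~\cite{Suc01}.

\begin{pb}[Falk--Randell]\label{pb:FR}
For a complexified real arrangement, does the combinatorics determine the homotopy type of the complement?
\end{pb}

\begin{pb}[Suciu]\label{pb:S}
Does the combinatorics determine the torsion of $\gr_k(G_\A)$?
\end{pb}

Artal, Guerville-Ball\'e and Viu-Sos~\cite{AGV} answered both negatively, with a pair $\A^\pm$ of real arrangements of 13 lines taken from~\cite{GV}. Their theorem says that $\gr_k(G_{\A^+})$ and $\gr_k(G_{\A^-})$ are free abelian of the same rank for $k\leq3$, and that for $k=4,5$ the first group has $2$-torsion while the second is torsion-free. The proof is a \texttt{GAP} computation of two nilpotent groups of class $5$ and Hirsch length $982$. Suciu~\cite{Suc26} recently deduced from this theorem that the profinite completions of the two groups differ. We know of no earlier proof that does not use a machine.

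Here we give a proof by hand, which treats all degrees at once (Theorem~\ref{thm:main}). It has three parts.
\begin{enumerate}
\item Both graded Lie rings $\gr(G_{\A^\pm})$ are quotients of the same holonomy Lie ring. All the torsion of that ring comes from a single element $\tau$ of degree $4$, with $2\tau=0$.
\item One triangle in the real picture of $\A^-$ shows that $\tau$ vanishes in $\gr(G_{\A^-})$.
\item A representation of $G_{\A^+}$ by $7\times7$ integer matrices shows that $\tau$, and one iterated bracket of $\tau$ in each higher degree, survive in $\gr(G_{\A^+})$.
\end{enumerate}
The only results on arrangements that we quote are Randell's presentation and Kohno's theorem. Two matrix verifications are written out in Appendix~\ref{sec:app}.

Several ideas come from earlier work. The element $\tau$ is the commutator found by machine in~\cite{AGV}. The triangle is the one on which~\cite{GV} evaluates the linking invariant of~\cite{AFG}. Holonomy Lie algebras were studied by deleting lines and retracting onto closed subarrangements by Papadima--Suciu~\cite{PS}, Lima-Filho--Schenck~\cite{LS} and L\"ofwall~\cite{Lof}. Our first representation has the shape of a middle convolution~\cite{DR}, and the second follows the principle that a relation between cup products yields a triangular representation~\cite{Dwy}.

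\medskip
\noindent\textbf{Conventions.} In a group, $[g,h]=ghg^{-1}h^{-1}$. A Lie ring is a Lie algebra over $\ZZ$. Its elements are also viewed as operators, through
\[
v_1v_2\cdots v_n\cdot m=[v_1,[v_2,\dots,[v_n,m]\dots]].
\]
For a set $F$, we write $F^*\cdot m$ for the span of these elements with $n\geq0$ and all $v_i\in F$. The free Lie ring $\Lie(F)$ is a free abelian group. If $|F|=r$, its rank in degree $k$ is denoted by $f_r(k)$, and we say that it has \emph{graded rank} $f_r$.

\section{Fundamental group of the complement and holonomy Lie ring}

We identify a singular point of an arrangement with the set of lines through it.

\subsection{Presentation of the fundamental group}

Let $\A$ be a complexified real arrangement with one line at infinity. Assume that every affine singular point is double or triple, and choose real affine coordinates in which no line is vertical. The singular points cut the real lines into \emph{edges}.

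\begin{thm}[Randell~\cite{Ran}]\label{thm:randell}
The group $G_\A$ has a presentation with one generator for each edge, which is a meridian of the corresponding line, and the following relations.
\begin{enumerate}
\item At a double point, each line keeps its generator, and these two generators commute.
\item At a triple point whose left edges carry $g_1,g_2,g_3$ from top to bottom, the product $g_1g_2g_3$ commutes with each $g_i$, and the right edges carry $g_3,\ g_1g_2g_1^{-1},\ g_1$ from top to bottom.
\end{enumerate}
\end{thm}

Thus a line changes its generator only at the triple points where its slope is the middle one. Rule (2) is unchanged if left and right are exchanged, since it gives $g_3g_1g_2=g_1g_2g_3$ and $g_3(g_1g_2g_1^{-1})g_3^{-1}=g_2$.

\subsection{Lower central series quotients}

Put $\gamma_1(G)=G$ and $\gamma_{k+1}(G)=[\gamma_k(G),G]$. The sum $\gr(G)$ of the groups $\gr_k(G)=\gamma_k(G)/\gamma_{k+1}(G)$ is a graded Lie ring under the commutator.

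The \emph{holonomy Lie ring} $\h(\A)$ is generated in degree $1$ by the lines of $\A$, with relations
\[
\sum_{v\in\A}v=0,\qquad \Big[u,\sum_{v\in X}v\Big]=0\quad\text{for every singular point $X$ and every $u\in X$.}
\]
The relations at a point add up to zero, so any one of them may be omitted. If $e$ is the line at infinity, the first relation eliminates $e$, and the relations at the points of $e$ follow from the others. This gives the \emph{affine presentation}, which involves only affine lines and affine points.

\begin{thm}[Kohno~\cite{Koh}; see~\cite{MP} for integer coefficients]\label{thm:kohno}
Sending each line to the class of its meridian defines a surjection of graded Lie rings $\Psi\colon\h(\A)\to\gr(G_\A)$, and $\Psi\otimes\QQ$ is an isomorphism.
\end{thm}

\subsection{The ideal generated by a line}

Let $I_u$ be the ideal of $\h(\A)$ generated by a line $u$. Then $\h(\A)/I_u=\h(\A\setminus u)$. Two lines meeting at a double point commute, and at a triple point $\{u,v,w\}$ we have
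\begin{equation}\label{eq:triple}
u\cdot v=-u\cdot w\in I_u\cap I_v\cap I_w.
\end{equation}
The first lemma is the standard Lie form of the splitting for fiber-type arrangements~\cite{FR85}.

\begin{lem}\label{lem:free}
Let $X$ be a singular point and $e\in X$. Let $F\subset\A\setminus X$ be a set of lines, any two of which meet on a line of $X$. Then $F$ freely generates a Lie subring of $\h(\A)$. If $F=\A\setminus X$, then $\h(\A)=\Lie(F)\rtimes\Lie(X\setminus e)$.
\end{lem}

\begin{proof}
Suppose that $F=\A\setminus X$, and put $e$ at infinity. Each affine singular point lies on exactly one line of $X\setminus e$. So the affine presentation just prescribes $[v,w]\in\Lie(F)$, once for each $v\in X\setminus e$ and $w\in F$. This presents the semidirect product. The general case follows by deleting the lines outside $X\cup F$.
\end{proof}

\begin{lem}\label{lem:words}
If $X$ is a singular point and $u\notin X$, then $I_u=(\A\setminus X)^*\cdot u$.
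\end{lem}

\begin{proof}
The right side is the ideal $I$ generated by $u$ in the subring $J$ generated by $\A\setminus X$. For $v\in X$ and $w\notin X$ we have $[v,w]=\sum[w,w']$, where $w'$ runs over the lines other than $v$ through $v\cap w$. None of these lines belongs to $X$. Hence the derivation $[v,-]$ preserves $J$ and sends $u$ into $I$, so it preserves $I$. Thus $I$ is an ideal of $\h(\A)$.
\end{proof}

The next lemma is our main tool. Given $O\subset\A$, call a singular point \emph{bad} if at least two of its lines are outside $O$.

\begin{lem}\label{lem:cent}
Let $O$ be a set of lines, each meeting $u$ at a double point. Assume that every line of $O$ either centralizes $I_u$ or passes through at most one bad point. Then $O$ centralizes $I_u$.
\end{lem}

\begin{proof}
We show by induction on $n$ that $O$ kills the degree $n$ part of $I_u$. This is clear for $n=1$. Let $v\in O$ have at most one bad point $X$, with $X=\emptyset$ if there is none. Then $u\notin X$. By Lemma~\ref{lem:words}, the degree $n+1$ part of $I_u$ is spanned by elements $w\cdot m$, where $w\notin X$ and $m\in I_u$ has degree $n$. By induction, $vw\cdot m=[v,w]\cdot m$. Either $w\in O$, or $w$ is the only line outside $O$ through $v\cap w$. In both cases $[v,w]$ lies in the subring generated by $O$, so it kills $m$.
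\end{proof}

The centralizer of an ideal is an ideal. So if $v$ centralizes $I_u$, then $[I_v,I_u]=0$.

\section{The example of 13 lines}

\subsection{Definition of the example}

We rename the lines $L_1,\dots,L_{13}$ of~\cite{AGV}. The line at infinity is $e=L_4$. The following lines are common to $\A^+$ and $\A^-$:
\[
\begin{array}{lll}
a_0=L_1\colon x=0, & a_1=L_6\colon x=-\frac13, & a_2=L_9\colon x=-1,\\[2pt]
b_0=L_2\colon y=0, & b_1=L_7\colon y=-\frac13, & b_2=L_{10}\colon y=2,\\[2pt]
d=L_3\colon x+y=1,\quad & c_1=L_5\colon x+y=-\frac13,\quad & c_2=L_8\colon y=2x+2.
\end{array}
\]
The remaining three are:
\[
\begin{array}{c|ccc}
 & a_3=L_{13} & b_3=L_{12} & c_3=L_{11}\\ \hline
\A^+ & x=2 & y=-1 & x=2y+2\\
\A^- & x=\frac23 & y=\frac13 & x+2y=\frac23
\end{array}
\]
In both arrangements, the points of multiplicity greater than two are
\begin{gather*}
Q_a=\{e,a_0,a_1,a_2,a_3\},\qquad Q_b=\{e,b_0,b_1,b_2,b_3\},\\
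\{a_0,b_i,c_i\},\quad\{b_0,a_i,c_i\}\qquad(i=1,2,3),\\
\{d,e,c_1\},\quad\{d,a_1,c_2\},\quad\{d,b_1,c_3\},\quad\{d,a_2,b_2\},\quad\{d,a_3,b_3\}.
\end{gather*}
We write $\A$ for this common combinatorics and put $\h=\h(\A)$. It has a \emph{mirror symmetry}, which fixes $c_1,d,e$ and exchanges
\[
a_0\leftrightarrow b_0,\quad a_1\leftrightarrow b_1,\quad a_2\leftrightarrow b_3,\quad a_3\leftrightarrow b_2,\quad c_2\leftrightarrow c_3.
\]

We apply Theorem~\ref{thm:randell} with abscissa $\xi=x-y$ and ordinate $x+y$. The slopes are then:
\[
\begin{array}{cccccc}
c_2 & a_i & c_1,\ d & c_3\text{ in }\A^- & b_i & c_3\text{ in }\A^+\\ \hline
-3 & -1 & 0 & 1/3 & 1 & 3
\end{array}
\]
On the left of a singular point, the lines appear from top to bottom in this order.

\subsection{Torsion in the holonomy Lie ring}

Write $I_i$ for $I_{c_i}$. The lines $a_0,b_0,d$ commute pairwise. Set
\[
s=d\cdot c_1,\qquad \alpha=a_0\cdot s,\qquad \beta=b_0\cdot s,\qquad \tau=b_0\cdot\alpha=a_0\cdot\beta.
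\]
Let $K_\alpha$, $K_\beta$ and $T$ be the ideals generated by $\alpha$, $\beta$ and $\tau$, and let $K=K_\alpha+K_\beta$. We study the successive quotients of the chain
\[
T\subset K\subset I_1\subset\h.
\]

\begin{lem}\label{lem:O}
For $i=1,2,3$, the ideal $I_i$ is centralized by the set $O_i$, where
\[
O_1=\{a_2,a_3,b_2,b_3,c_2,c_3\},\quad O_2=\{a_3,b_1,b_3,c_1,c_3\},\quad O_3=\{a_1,a_2,b_2,c_1,c_2\}.
\]
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:cent}. Each line of $O_1$ has exactly one bad point, which is $Q_a$, $Q_b$, $\{d,a_1,c_2\}$ or $\{d,b_1,c_3\}$. This settles $i=1$ and gives $[I_1,I_3]=0$, so $c_1$ centralizes $I_3$. For $O_3$, the only bad point on $a_1$ or $a_2$ is $Q_a$, the only one on $b_2$ is $Q_b$, and $c_2$ has none. The case $i=2$ is the mirror image.
\end{proof}

As an operator on $I_1$, the element $a_0+b_1$ commutes with $d$, because $[b_1,d]\in I_3$. It also commutes with $c_1$. Therefore
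\begin{equation}\label{eq:kill}
(a_0+b_1)\cdot m=0\qquad\text{for all }m\in\{c_1,d\}^*\cdot s.
\end{equation}

\begin{propo}\label{prop:K}
We have $2\tau=0$, and $T$ is spanned by the elements $a_0^n\cdot\tau$ with $n\geq0$. The group $K/T$ is free abelian with basis $a_0^ib_1^j\cdot\alpha$ and $b_0^ia_1^j\cdot\beta$, where $i,j\geq0$.
\end{propo}

\begin{proof}
Apply~\eqref{eq:triple} successively at $\{a_0,c_1,b_1\}$, $\{d,b_1,c_3\}$, $\{a_0,c_3,b_3\}$ and $\{d,b_3,a_3\}$. Each step changes the sign, so
\begin{equation}\label{eq:alpha}
\alpha=a_0d\cdot c_1=a_0d\cdot c_3=a_0d\cdot a_3.
\end{equation}
The point $\{b_0,a_3,c_3\}$ now gives $b_0\cdot\alpha=-b_0\cdot\alpha$, that is, $2\tau=0$.

By~\eqref{eq:alpha}, $K_\alpha\subset I_1\cap I_3$. By Lemma~\ref{lem:O}, the action of $\h$ on $K_\alpha$ factors through $\h(\{a_0,b_0,b_1,d,e\})$, in which $a_0$ and $d$ are central. We claim that
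\begin{equation}\label{eq:e}
e\,b_1^n\cdot\alpha=-b_1^{n+1}\cdot\alpha\qquad(n\geq0).
\end{equation}
Let $m=b_1^nd\cdot c_3=b_1^{n+1}\cdot d\in I_3$. The brackets $[a_0,b_1]$ and $[e,d]$ lie in $I_1$, so they act trivially on $I_3$ and on $I_{a_3}$. In particular $a_0\cdot m=b_1^n\cdot\alpha$. Next, $m\in\{c_3,d\}^*\cdot c_3$, because $b_1+c_3+d$ commutes with $c_3$ and $d$. As $[e,c_3]=0$, it follows that $e\cdot m=0$. Now apply the commuting operators $e+a_1+a_2+a_3$ and $a_0$ to $m$. Since $a_1,a_2,a_3$ kill $a_0\cdot m\in K_\alpha$, and $e,a_1,a_2$ kill $m$, we get $ea_0\cdot m=a_0a_3\cdot m$. Finally, $[a_3,b_1]=0$ and~\eqref{eq:alpha} give
\[
a_0a_3\cdot m=a_0b_1^{n+1}a_3\cdot d=-b_1^{n+1}a_0d\cdot a_3=-b_1^{n+1}\cdot\alpha.
\]
This proves~\eqref{eq:e}.

The sum of all lines is zero, so~\eqref{eq:e} says that $a_0+b_0+d$ kills $b_1^n\cdot\alpha$. Taking first $n=0$ and then any $n$, we obtain
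\begin{equation}\label{eq:rel}
(a_0+d)\cdot\alpha=-\tau,\qquad b_0b_1^n\cdot\alpha=b_1^n\cdot\tau.
\end{equation}
By~\eqref{eq:e} and~\eqref{eq:rel}, the span of $T$ and the elements $a_0^ib_1^j\cdot\alpha$ is an ideal, so it equals $K_\alpha$. The mirror statement holds for $K_\beta$. Hence the listed elements span $K/T$.

Lemma~\ref{lem:five} gives a representation of $\h$ over $\ZZ[\lambda,\mu]$ in which $c_2$ vanishes and the elements $a_0^ib_1^j\cdot\alpha$ are linearly independent over $\ZZ$. This representation kills $K_\beta\subset I_2$, and hence $T$. Together with its mirror image, it shows that the listed elements are independent modulo $T$.

It remains to describe $T$. Since $T\subset I_1\cap I_2\cap I_3$, only $a_0,b_0,d,e$ can act nontrivially on it, and their actions commute. The element $a_0+b_1+c_1$ commutes with $a_0$, and $c_1\cdot\alpha=0$. So~\eqref{eq:kill} gives $(a_0+b_1)\cdot\alpha=a_0c_1\cdot s$. Applying $b_0$ and using $b_0b_1\cdot\alpha=b_1\cdot\tau=0$, we find
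\[
a_0\cdot\tau=a_0b_0c_1\cdot s.
\]
The right side is mirror invariant, so $a_0\cdot\tau=b_0\cdot\tau$. Applying $b_0$ to the first equation of~\eqref{eq:rel} gives $(a_0+b_0+d)\cdot\tau=0$. Thus $e\cdot\tau=0$ and $d\cdot\tau=-2a_0\cdot\tau=0$, and the elements $a_0^n\cdot\tau$ span $T$.
\end{proof}

\begin{propo}\label{prop:I}
The group $I_1/K$ is torsion-free, of graded rank $f_3-2f_1$.
\end{propo}

\begin{proof}
Let $M=\{b_0,b_1,c_1\}^*\cdot c_1$ and $N=\{c_1,d\}^*\cdot s$. We first show by induction that $a_0\cdot N\subset K$. We have $a_0\cdot s=\alpha$. If $m\in N$ and $a_0\cdot m\in K$, then $b_1\cdot m\in K$ by~\eqref{eq:kill}. Hence $K$ contains both
\[
a_0d\cdot m=da_0\cdot m\qquad\text{and}\qquad a_0c_1\cdot m=c_1a_0\cdot m-[a_0,b_1]\cdot m.
\]
So $a_0$ and $b_1$ map $N$ into $K$, and by symmetry so do $b_0$ and $a_1$. As $O_1$ kills $N$, the group $N+K$ is stable under all affine lines, and is an ideal.

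By Lemma~\ref{lem:words} at $Q_a$ and Lemma~\ref{lem:O}, $I_1=\{b_0,b_1,c_1,d\}^*\cdot c_1$. On $I_1/(N+K)$, the operator $d$ commutes with $b_0,b_1,c_1$ and kills $c_1$. Therefore $I_1=M+N+K$.

Deleting $d$ kills $N+K$. By Lemma~\ref{lem:free} at $Q_a$, it maps $M$ isomorphically onto the ideal generated by $c_1$ in $\Lie(b_0,b_1,c_1)$. Likewise, deleting $a_0$ and $b_0$ kills $K$ and maps $N$ isomorphically onto the derived ring of $\Lie(c_1,d)$. So $I_1/K\simeq M\oplus N$ is torsion-free, of graded rank $(f_3-f_2)+(f_2-2f_1)$.
\end{proof}

\begin{propo}\label{prop:Q}
The group $\h/I_1=\h(\A\setminus c_1)$ is torsion-free, of graded rank $2f_4+5f_3-7f_2+2f_1$.
\end{propo}

\begin{proof}
We delete $c_3$, $c_2$ and $d$ in turn, and check that each kernel is torsion-free.

Consider first $\D=\{e,a_0,a_3,b_0,b_1,b_3,c_3,d\}$. In $\h(\D)$, Lemma~\ref{lem:cent} applies to $u=a_0$ and $O=\{b_1,d\}$: the only bad point on $b_1$ is $Q_b$, and the only one on $d$ is $\{d,a_3,b_3\}$. By Lemmas~\ref{lem:words} and~\ref{lem:free} at $Q_b$, the ideal $I_{a_0}$ is the ideal generated by $a_0$ in $\Lie(a_0,a_3,c_3)$, and
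\[
\h(\D)/I_{a_0}=\Lie(a_3,c_3,d)\rtimes\Lie(b_0,b_1,b_3).
\]
So $\h(\D)$ is torsion-free, of graded rank $3f_3-f_2$. The same argument without $c_3$ gives $f_3+2f_2-f_1$ for $\h(\D\setminus c_3)$. Hence the ideal generated by $c_3$ in $\h(\D)$ has graded rank $2f_3-3f_2+f_1$.

Now let $\A'$ be $\A\setminus c_1$ or $\A\setminus\{c_1,c_2\}$. If an affine point of $\A'$ lies on two lines of $\D$, then all its lines belong to $\D$. By the affine presentation, the inclusion of affine lines defines a homomorphism $\h(\D)\to\h(\A')$. It is a section of the deletion map, so it is injective. By Lemma~\ref{lem:words} at $Q_b$ and Lemma~\ref{lem:O}, the ideal generated by $c_3$ in $\h(\A')$ is $\{a_0,a_3,c_3,d\}^*\cdot c_3$. It is therefore isomorphic to the ideal generated by $c_3$ in $\h(\D)$. This treats the deletion of $c_3$ from $\A\setminus c_1$ and, by symmetry, that of $c_2$ from $\A\setminus\{c_1,c_3\}$.

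In $\A\setminus\{c_1,c_2,c_3\}$, Lemma~\ref{lem:cent} applies to $u=d$ and $O=\{a_0,a_1,b_0,b_1\}$, since each of these four lines has only one point that is not double. By Lemmas~\ref{lem:words} and~\ref{lem:free} at $Q_a$, the ideal $I_d$ is the ideal generated by $d$ in $\Lie(b_2,b_3,d)$, and the quotient is a semidirect product of two free Lie rings on four generators. All the pieces are torsion-free, and their graded ranks add up to $2(2f_3-3f_2+f_1)+(f_3-f_2)+2f_4$.
\end{proof}

\subsection{Main results}

Put $\phi_1=12$ and
\[
\phi_k=2f_4(k)+6f_3(k)-7f_2(k)+2(k-2)\qquad(k\geq2).
\]
The cases $k\leq5$ of the following statement give the main theorem of~\cite{AGV}.

\begin{thm}\label{thm:main}
The lower central series quotients of $G_{\A^+}$ and $G_{\A^-}$ are as follows.
\begin{enumerate}
\item For $k\leq3$, $\gr_k(G_{\A^+})\simeq\gr_k(G_{\A^-})\simeq\ZZ^{\phi_k}$.
\item For every $k\geq4$, $\gr_k(G_{\A^+})\simeq\ZZ^{\phi_k}\oplus\ZZ_2$ and $\gr_k(G_{\A^-})\simeq\ZZ^{\phi_k}$.
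\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:K}, \ref{prop:I} and~\ref{prop:Q}, the degree $k$ part of $\h/T$ is free abelian of rank $\phi_k$. The degree $k$ part of $T$ is zero for $k\leq3$. For $k\geq4$ it is generated by $a_0^{k-4}\cdot\tau$, which has order at most $2$. By Theorem~\ref{thm:kohno}, the kernels of the surjections $\Psi^\pm\colon\h\to\gr(G_{\A^\pm})$ are torsion, so they lie in $T$. It therefore suffices to prove that
\[
\Psi^-(\tau)=0\qquad\text{and}\qquad\Psi^+(a_0^{k-4}\cdot\tau)\neq0\quad\text{for all }k\geq4.
\]

\emph{The arrangement $\A^-$.} Consider the bounded triangle cut out by $a_0$, $b_0$ and $d$. Its sides contain three triple points, at $(x,y)=(0,\frac13)$, $(\frac23,0)$ and $(\frac23,\frac13)$. Ordered by slope, their lines are
\[
(a_0,c_3,b_3),\qquad(a_3,c_3,b_0),\qquad(a_3,d,b_3).
\]
So the sides on $a_0$ and $b_0$ carry constant generators $A$ and $B$. The side on $d$ carries a generator $D$ next to $a_0$, and $gDg^{-1}$ next to $b_0$, where $g$ is a meridian of $a_3$. The three vertices give
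\[
[A,B]=[A,D]=[B,gDg^{-1}]=1.
\]
With $h=[g,D]$, the last relation reads $1=[B,hD]=[B,h]\,h[B,D]h^{-1}$. Thus $[B,D]$ lies in $\gamma_3$, and its class in $\gr_3$ is $\Psi^-(b_0d\cdot a_3)$. But $A$ commutes with $[B,D]$. By~\eqref{eq:alpha}, we conclude that $\Psi^-(\tau)=\Psi^-(a_0b_0d\cdot a_3)=0$.

\emph{The arrangement $\A^+$.} Take the representation $\rho$ of Lemma~\ref{lem:seven}. Its matrices are congruent to $1$ modulo $2$. By induction, using $gh-hg=(g-1)(h-1)-(h-1)(g-1)$, those in $\rho(\gamma_{k+1})$ are congruent to $1$ modulo $2^{k+1}$. By~\eqref{eq:triple},
\[
-a_0^{k-4}\cdot\tau=a_0^{k-3}b_0d\cdot b_1.
\]
Now $[\rho(d),\rho(b_1)]=Z$, and $[\rho(a_0),Z^n]=[\rho(b_0),Z^n]=Z^{-2n}$. So $\rho$ sends the corresponding iterated commutator of $k$ meridians to
\[
Z^{(-2)^{k-2}}=1+(-2)^kE_{06}.
\]
This matrix is not congruent to $1$ modulo $2^{k+1}$, so the commutator is not in $\gamma_{k+1}$.
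\end{proof}

\begin{rmk}
The formula gives $(\phi_1,\dots,\phi_5)=(12,23,76,211,660)$, in agreement with the machine computation of~\cite{AGV}. The proof also shows that $\Psi^+$ is an isomorphism, while $\Psi^-$ has kernel $\ZZ_2$ in every degree $k\geq4$.
\end{rmk}

We recover the negative answers to Problems~\ref{pb:FR} and~\ref{pb:S}.

\begin{cor}[\cite{AGV}]
For complexified real line arrangements, the intersection lattice determines neither the torsion of $\gr_k(G_\A)$ nor the group $G_\A$.
\end{cor}

\section{Appendix}\label{sec:app}

We give the two representations used above. The matrix units are denoted by $E_{ij}$.

\begin{lem}\label{lem:five}
There is a representation of $\h$ by $5\times5$ matrices over $\ZZ[\lambda,\mu]$ that sends $c_2$ to $0$ and $a_0^ib_1^j\cdot\alpha$ to $-\lambda^{i+1}\mu^jE_{15}$.
\end{lem}

\begin{proof}
Delete $a_1,a_2,b_2,c_2$, and number the lines $a_0,a_3,c_3,c_1,d$ from $1$ to $5$. Put
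\[
\Gamma=\lambda\,\mathrm{Id}+\begin{pmatrix}
0&1&1&1&0\\
0&-\mu&-\mu&0&1\\
0&-\mu&-\mu&0&1\\
0&0&0&\mu&1\\
0&0&0&0&0
\end{pmatrix},
\qquad
\begin{aligned}
B_0&=\mu(E_{22}-E_{23}-E_{32}+E_{33}),\\
B_1&=E_{14}+E_{35}+\mu(E_{44}+E_{55}),\\
B_3&=E_{13}+E_{25}-\mu(E_{22}+E_{33}).
\end{aligned}
\]
Direct multiplication shows that each $B_j$ commutes with $\Gamma$. Send line number $i$ to $E_{ii}\Gamma$, and $b_j$ to $-B_j$. We check the affine presentation.

The affine points outside $b_0,b_1,b_3$ are the double points $\{1,5\}$, $\{2,4\}$ and $\{3,4\}$. Their relations hold because $\Gamma_{ij}=\Gamma_{ji}=0$ for these pairs. The points on $b_0$, $b_1$ and $b_3$ partition the five numbered lines as
\[
1\,|\,23\,|\,4\,|\,5,\qquad 14\,|\,2\,|\,35,\qquad 13\,|\,25\,|\,4.
\]
Each $B_j$ is block diagonal for its partition. If $P$ is the coordinate projection onto one block, then $\Delta=P(\Gamma-B_j)P$ is diagonal. For $i$ in that block we get the required relation
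\[
[E_{ii}\Gamma,\ P\Gamma-B_j]=(E_{ii}\Delta-\Delta E_{ii})\Gamma=0.
\]

Finally, $s\mapsto-\lambda E_{45}$ and $\alpha\mapsto-\lambda E_{15}$. The lines $a_0$ and $b_1$ act on $E_{15}$ as multiplication by $\lambda$ and $\mu$ respectively.
\end{proof}

In the next lemma, rows and columns are numbered from $0$ to $6$, and $Z=1+4E_{06}$. No triple point of $\A^+$ has $\xi=0$. We use the name of a line for the generator that it carries at $\xi=0$.

\begin{lem}\label{lem:seven}
There is a homomorphism $\rho\colon G_{\A^+}\to\GL_7(\ZZ)$, trivial modulo $2$, such that $[\rho(d),\rho(b_1)]=Z$ and both $\rho(a_0)$ and $\rho(b_0)$ conjugate $Z$ to $Z^{-1}$.
\end{lem}

\begin{proof}
For $1\leq j\leq5$, let $U_j=1+2E_{0j}$ and $V_j=1+2E_{j6}$. For $0\leq j\leq5$, let $\sigma_j=1-2E_{jj}$. These matrices satisfy the following rules:
\begin{itemize}
\item $[U_j,V_j]=Z$;
\item conjugation by $\sigma_0$ inverts $Z$ and every $U_j$;
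\item for $j\geq1$, conjugation by $\sigma_j$ inverts $U_j$ and $V_j$;
\item all other pairs commute.
\end{itemize}
Define $\rho$ at $\xi=0$ by
\[
\begin{array}{ll}
c_1\mapsto U_1\sigma_1, & d\mapsto V_1^{-1}V_2V_3,\\[2pt]
a_0\mapsto\sigma_0\sigma_5, & b_0\mapsto\sigma_0\sigma_4,\\[2pt]
b_1\mapsto U_1U_5, & a_1\mapsto U_1U_4,\\[2pt]
c_3\mapsto U_3V_5, & c_2\mapsto U_2V_4,\\[2pt]
a_3\mapsto U_3^{-1}\sigma_3, & b_2\mapsto U_2^{-1}\sigma_2,\\[2pt]
b_3\mapsto V_3^{-1}U_5^{-1}U_3V_5\sigma_3\sigma_5,\qquad & a_2\mapsto V_2^{-1}U_4^{-1}U_2V_4\sigma_2\sigma_4.
\end{array}
\]
Extend it to all edges, in both directions, by the conjugation rule of Theorem~\ref{thm:randell}. From now on we omit $\rho$ from the notation.

The reflection $\xi\mapsto-\xi$ preserves $\A^+$ and induces the mirror symmetry. On the matrices, it corresponds to the exchange of indices $2\leftrightarrow3$, $4\leftrightarrow5$. So it is enough to check the commutation relations for $\xi\geq0$.

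\emph{Triple points.} There are five, listed below. The only incoming generator that has changed since $\xi=0$ is that of $b_3$ at the last point. Put $W=V_3^{-1}U_5^{-1}$. It commutes with $a_0$, and also with $c_3$, since $[V_3^{-1},U_3]=Z$ and $[U_5^{-1},V_5]=Z^{-1}$. Both $a_0$ and $\sigma_3\sigma_5$ invert $c_3$. We have $b_3=Wc_3\sigma_3\sigma_5$ and $a_0b_3a_0^{-1}=Wc_3^{-1}\sigma_3\sigma_5$. The rules now give:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\xi & g_1,\ g_2,\ g_3 & g_1g_2g_3 & \text{commutes with}\\ \hline
1/3 & a_0,\ c_1,\ b_1 & \sigma_0\sigma_1\sigma_5U_5 & a_0,\ b_1\\
1 & a_0,\ b_3,\ c_3 & W\sigma_0\sigma_3 & a_0,\ c_3\\
5/3 & d,\ b_1,\ c_3 & db_1c_3 & d,\ c_3\\
2 & a_3,\ b_0,\ c_3 & \sigma_0\sigma_3\sigma_4V_5 & b_0,\ c_3\\
3 & a_3,\ d,\ a_0b_3a_0^{-1} & V_1^{-1}V_2U_5^{-1}V_5^{-1}\sigma_5 & a_3,\ d
\end{array}
\]
In the third row we use that $[d,b_1]=[b_1,c_3]=[c_3,d]=Z$, which commutes with these three matrices. In each row the product commutes with two of its factors, and hence with the third.

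\emph{Double points.} For $1\leq j\leq5$, let $H_j=\langle U_j,V_j,\sigma_j\rangle$. These five groups commute with each other and are normalized by all the matrices above. So the matrices on all edges of a given line lie in the product of the $H_j$ with the following indices:
\[
\begin{array}{c|c|c|c|c|c|c}
c_1 & a_1 & b_1 & b_2 & a_3 & a_2,\ c_2 & b_3,\ c_3\\ \hline
1 & 1,4 & 1,5 & 2 & 3 & 2,4 & 3,5
\end{array}
\]
Two of these nine lines that meet at a double point have no index in common, except for $a_1$ and $b_1$. Those two meet at $\xi=0$, where $U_1U_4$ and $U_1U_5$ commute. The only other double points with $\xi\geq0$ are $a_0\cap b_0$, at $\xi=0$, and $b_0\cap d$, at $\xi=1$. There the generators are still those of $\xi=0$, and $\sigma_0\sigma_4$ commutes with both $\sigma_0\sigma_5$ and $V_1^{-1}V_2V_3$.

Thus $\rho$ is a homomorphism, and its stated properties follow from the definition and the rules.
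\end{proof}

\begin{thebibliography}{AGV20}

\bibitem[AFG17]{AFG}
E.~Artal Bartolo, V.~Florens, and B.~Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 949--968.

\bibitem[AGV20]{AGV}
E.~Artal Bartolo, B.~Guerville-Ball\'e, and J.~Viu-Sos, \emph{Fundamental groups of real arrangements and torsion in the lower central series quotients}, Exp. Math. \textbf{29} (2020), 28--35; \texttt{arXiv:1704.04152}.

\bibitem[DR00]{DR}
M.~Dettweiler and S.~Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.

\bibitem[Dwy75]{Dwy}
W.G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[Fal88]{Fal}
M.~Falk, \emph{The minimal model of the complement of an arrangement of hyperplanes}, Trans. Amer. Math. Soc. \textbf{309} (1988), 543--556.

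\bibitem[FR85]{FR85}
M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem[FR00]{FR00}
M.~Falk and R.~Randell, \emph{On the homotopy theory of arrangements. II}, Arrangements---Tokyo 1998, Adv. Stud. Pure Math., vol.~27, Kinokuniya, Tokyo, 2000, pp.~93--125.

\bibitem[GV17]{GV}
B.~Guerville-Ball\'e and J.~Viu-Sos, \emph{Configurations of points and topology of real line arrangements}, \texttt{arXiv:1702.00922}.

\bibitem[Koh83]{Koh}
T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem[L\"of20]{Lof}
C.~L\"ofwall, \emph{The holonomy Lie algebra of a matroid}, \texttt{arXiv:2012.12044}; see also \texttt{arXiv:1412.3068}.

\bibitem[LS09]{LS}
P.~Lima-Filho and H.~Schenck, \emph{Holonomy Lie algebras and the LCS formula for subarrangements of $A_n$}, Int. Math. Res. Not. (2009), no.~8, 1421--1432.

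\bibitem[MP92]{MP}
M.~Markl and S.~Papadima, \emph{Homotopy Lie algebras and fundamental groups via deformation theory}, Ann. Inst. Fourier \textbf{42} (1992), 905--935.

\bibitem[PS06]{PS}
S.~Papadima and A.I. Suciu, \emph{When does the associated graded Lie algebra of an arrangement group decompose?}, Comment. Math. Helv. \textbf{81} (2006), 859--875.

\bibitem[Ran82]{Ran}
R.~Randell, \emph{The fundamental group of the complement of a union of complex hyperplanes}, Invent. Math. \textbf{69} (1982), 103--108; correction, \textbf{80} (1985), 467--468.

\bibitem[Ryb11]{Ryb}
G.L. Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funktsional. Anal. i Prilozhen. \textbf{45} (2011), no.~2, 71--85.

\bibitem[Suc01]{Suc01}
A.I. Suciu, \emph{Fundamental groups of line arrangements: enumerative aspects}, Contemp. Math., vol.~276, Amer. Math. Soc., 2001, pp.~43--79.

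\bibitem[Suc26]{Suc26}
A.I. Suciu, \emph{Profinite completions and cohomology jump loci}, \texttt{arXiv:2609.38675}.

\end{thebibliography}

\end{document}
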